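\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[marginratio=1:1,totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dA}{\,\mathrm{d}A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Absence of bounded-orbit wandering domains: a short proof]{A short proof of the absence of\\ bounded-orbit wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that no wandering domain of a transcendental entire function contains a bounded orbit. The same argument proves the more general theorem of Prochorov, Rempe and Waterman on locally defined maps.

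Like the earlier proofs, ours follows Ye in comparing hyperbolic areas. It needs neither punctured spheres nor the Gauss--Bonnet theorem. Area is measured in the set of points that stay in a given region for $n$ steps, and is controlled by a single subharmonic function.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fatou set} $F(f)$ of a rational or entire function $f$ is the largest open set on which the iterates $f^n$ are equicontinuous in the spherical metric, or equivalently form a normal family. A component $U$ of $F(f)$ is a \emph{wandering domain} if the images $f^n(U)$, $n\geq0$, lie in pairwise distinct components. See \cite{bergweiler,milnor} for background.

Sullivan \cite{sullivan} showed that rational maps have no wandering domains. Transcendental entire functions can have them: the orbits tend to infinity in Baker's example \cite{baker}, and oscillate in those of Eremenko and Lyubich \cite{EL}. Whether the orbits can be bounded was open for some forty years; see \cite[Question~8]{bergweiler}. In September 2026, Ye \cite{ye1} found a proof of Sullivan's theorem by hyperbolic area. Building on it, Prochorov, Rempe and Waterman \cite{PRW}, Drach, Pardo-Sim\'on and U\v{c}akar \cite{DPU}, and Ye \cite{ye2} independently obtained the following answer.

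\begin{thm}[No bounded-orbit wandering domains]\label{thm:entire}
If $U$ is a wandering domain of a transcendental entire function $f$, then some subsequence of $(f^n)$ tends to $\infty$ locally uniformly on $U$.
\end{thm}

In \cite{PRW} this is deduced from a local theorem. For a map $f$ defined on an open set $V$, write $T$ for the set of points whose entire orbit lies in $V$, and $\Omega$ for the interior of $T$. If $f$ is continuous and open, then $f(\Omega)\subset\Omega$, and wandering components of $\Omega$ are defined as for $F(f)$.

\begin{thm}[Local version]\label{thm:local}
Let $f\colon O\to\Ch$ be holomorphic and open, where $O\subset\Ch$ is open. Let $V$ be an open set with $\overline V\subset O$ and $\overline V\neq\Ch$.
\begin{enumerate}[(1)]
\item\label{it:domain} Let $U$ be a wandering component of $\Omega$, and assume that for each $n\geq0$ the component $U_n$ of $\Omega$ containing $f^n(U)$ is simply connected. Then the orbit of every $z\in U$ accumulates at a point of $\partial V$.
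\item\label{it:set} Let $A\subset T\setminus\Omega$ be a measurable set of positive area whose images $f^n(A)$, $n\geq 0$, are pairwise disjoint. If $f$ is injective on their union, then no compact subset of $V$ contains this union.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof of both theorems.

Ye's argument runs as follows. If $f$ maps a set $W$ of finite area injectively into itself, then the area of $W\setminus f(W)$ equals the net area lost under $f$. One finds a sequence of metrics in which this loss stays bounded, but in which a wandering domain would make the area of $W\setminus f(W)$ large. In \cite{PRW,DPU,ye2} these are the hyperbolic metrics of finitely punctured spheres. The punctures must be chosen invariant and increasingly dense in the Julia set, or in a local substitute for it. The loss is then bounded in two parts. The Gauss--Bonnet theorem accounts for the critical values, and a separate local estimate accounts for the failure of $f$ to be a covering.

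We make two changes. First, we use the hyperbolic metrics of the open sets
\[
 V_n=\{z : z,f(z),\dots,f^n(z)\in V\}.
\]
Their total area is infinite, but this is harmless, because the orbits under study lie in a compact subset of each $V_n$. Second, we leave the critical values in place. The logarithm of the contraction factor of $f$ has at worst logarithmic poles at the critical points. Adding $3\log|f'|$ to its positive part gives one subharmonic function, which bounds the whole loss at once.

As a result, there are no invariant finite sets to construct, and the area estimate uses no Gauss--Bonnet formula, no proper charts and no theorem on removable singularities. For Theorem~\ref{thm:entire}, even the uniformisation theorem can be replaced by the Riemann mapping theorem.

\subsection*{Acknowledgements}
The area method is due to Ye \cite{ye1}. Theorem~\ref{thm:loss} is modelled on \cite[Theorem~3.1]{PRW} and on the deficit lemma in \cite[Section~2.3]{DPU}, both of which concern punctured spheres. Testing the positive part of a logarithmic ratio of densities against a cutoff function comes from \cite{PRW}; related cutoff arguments appear in \cite{DPU,ye2}. Applying the Schwarz lemma on a subdisc of the universal cover is a standard device, see \cite[Proposition~3.4]{MR}. Lemma~\ref{lem:limit} is the easy half of Carath\'eodory's kernel theorem. The use of shrinking hyperbolic discs in Section~\ref{sec:local} follows \cite{PRW,DPU}. What this note contributes is the two changes described above.

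\section{Preliminaries}

\subsection*{Basic notation}
We write $B(z,r)$ for an open Euclidean disc, and put $\D_r=B(0,r)$ and $\D=\D_1$. Lebesgue measure is denoted by $\mathrm dA$, and $x_+=\max(x,0)$. We use the theorems of Montel and Hurwitz in the following form.

\begin{lem}\label{lem:hurwitz}
A uniformly bounded sequence of holomorphic maps $p_k\colon\D\to\C$ has a locally uniformly convergent subsequence. If the limit of such a subsequence is non-constant, then each of its values is taken by all but finitely many maps of the subsequence.
\end{lem}

\subsection*{Hyperbolic geometry}
Let $X\subset\C$ be bounded and open, and let $z\in X$. There is a holomorphic covering $p$ from $\D$ onto the component of $X$ containing $z$, with $p(0)=z$. We call it a \emph{covering of $X$ centred at $z$}. If the component is simply connected, then $p$ is a Riemann map. The hyperbolic density
\[
 \rho_X(z)=2/|p'(0)|
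\]
is smooth and positive, and satisfies $\Delta\log\rho_X=\rho_X^2$. By Pick's theorem, holomorphic maps do not expand the metric $\rho_X|dz|$, and coverings preserve it; see \cite[\S2]{milnor}. In particular, $\rho_X$ increases when $X$ shrinks, and
\begin{equation}\label{eq:pick}
 \rho_X(h(0))\,|h'(0)|\leq 2/r\qquad\text{for every holomorphic } h\colon\D_r\to X .
\end{equation}

\subsection*{Subharmonic functions}
An upper semicontinuous function $v\colon V\to[-\infty,\infty)$ on an open set $V\subset\C$ is \emph{subharmonic} if its value at each point is at most its mean over all sufficiently small circles about that point. If $v\not\equiv-\infty$ on each component, then $v$ is locally integrable, and there is a positive measure $\mu$, its \emph{Riesz measure}, such that
\[
 \int\chi\,\mathrm d\mu=\int v\,\Delta\chi\dA\qquad\text{for all }\chi\in C_c^\infty(V).
\]
On any open set where $v$ is smooth, $\mathrm d\mu=\Delta v\dA$. See \cite[Chapter~2 and \S3.7]{ransford}.

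\section{A uniform bound for the loss of area}\label{sec:loss}

In this section $V\subset\C$ is bounded and open, and $f\colon V\to\C$ is holomorphic and open. Thus the critical set $Z=\{f'=0\}$ is discrete in $V$. Preimages under $f$ are taken in $V$.

Consider an open set $X\subset V$ that is backward invariant, meaning that
\[
 X':=f^{-1}(X)\subset X .
\]
On $X'$ we compare the density $\rho=\rho_X$ with its pullback $\eta=|f'|\cdot(\rho\circ f)$. If $f\colon X'\to X$ were a covering, we would have $\eta=\rho_{X'}\geq\rho$, and no area would be lost under $f$. In general some area is lost, but on a compact set the amount is bounded independently of $X$.

\begin{thm}[Bounded loss of area]\label{thm:loss}
For every compact $K\subset V$ there is a constant $C$ such that, for all backward invariant open sets $X\subset V$,
\[
 \int_{K\cap X'}(\rho^2-\eta^2)_+\dA\leq C .
\]
\end{thm}

Put $u=\log(\rho/\eta)$ on $X'\setminus Z$. Since $\log|f'|$ is harmonic there, we have $\Delta\log\eta=|f'|^2\,(\Delta\log\rho)\circ f=\eta^2$, and so
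\begin{equation}\label{eq:laplace}
 \Delta u=\rho^2-\eta^2 .
\end{equation}
We need two pointwise bounds for $u$. Both come from one application of \eqref{eq:pick}.

\begin{lem}[Pointwise bounds]\label{lem:pointwise}
Extend $u_+$ by zero to all of $V\setminus Z$.
\begin{enumerate}[(a)]
\item\label{it:bound} For every compact $L\subset V$ there is $M\geq1$, independent of $X$, such that $u_+\leq\log(M/|f'|^2)$ on $L\setminus Z$.
\item\label{it:cont} The function $u_+$ is continuous on $V\setminus Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a compact $L\subset V$. We first recall the size of the inverse branches of $f$. Choose $\delta>0$ such that the closed $\delta$-neighbourhood of $L$ lies in $V$. Then choose $b>0$ such that $|f''|\leq2b$ and $|f'|\leq2b\delta$ on this neighbourhood. For $z\in L\setminus Z$, put
\[
 s=\frac{|f'(z)|}{2b}\leq\delta
 \qquad\text{and}\qquad
 D_z=B\bigl(f(z),bs^2\bigr)=B\Bigl(f(z),\frac{|f'(z)|^2}{4b}\Bigr).
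\]
If $w\in D_z$ and $|t|=s$, then Taylor's formula gives
\[
 |f(z+t)-w-f'(z)t|<2bs^2=|f'(z)t| .
\]
By Rouch\'e's theorem, $w$ has exactly one preimage in $B(z,s)$. Hence $f$ has a holomorphic inverse branch $g\colon D_z\to V$ with $g(f(z))=z$.

Now suppose also that $z\in X'$, and let $p_z$ be a covering of $X$ centred at $f(z)$. For $0<r\leq1$, we claim that
\begin{equation}\label{eq:lift}
 p_z(\D_r)\subset D_z\quad\Longrightarrow\quad u(z)\leq\log(1/r).
\end{equation}
Indeed, $h=g\circ p_z$ then maps $\D_r$ into $f^{-1}(X)\subset X$. It satisfies $h(0)=z$ and $|h'(0)|=|p_z'(0)|/|f'(z)|=2/\eta(z)$, so \eqref{eq:pick} gives $\rho(z)/\eta(z)\leq1/r$.

\ref{it:bound} Let $M=\max(1,\,4b\diam V,\,\max_L|f'|^2)$. The Schwarz lemma gives $|p_z(t)-f(z)|\leq|t|\diam V$, so \eqref{eq:lift} applies with $r=|f'(z)|^2/M$. Thus $u\leq\log(M/|f'|^2)$ on $(L\cap X')\setminus Z$. As the right-hand side is non-negative on $L\setminus Z$, the claim follows.

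\ref{it:cont} Let $\zeta\in V\setminus(X'\cup Z)$, and let $z_k\in X'\setminus Z$ tend to $\zeta$. We must show that $\limsup u(z_k)\leq0$. Take $L=\{\zeta,z_1,z_2,\dots\}$. The maps $p_{z_k}$ omit $f(\zeta)$, because $f(\zeta)\notin X$, and yet $p_{z_k}(0)\to f(\zeta)$. By Lemma~\ref{lem:hurwitz}, they converge locally uniformly to the constant $f(\zeta)$. The radii of the discs $D_{z_k}$ have a positive limit, since $f'(\zeta)\neq0$. So for each $r<1$, \eqref{eq:lift} applies to $z_k$ for all large $k$. Now let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Fix $\chi\in C_c^\infty(V)$ with $\chi\geq0$ and $\chi=1$ on $K$. Define
\[
 v=u_++3\log|f'|\quad\text{on }V\setminus Z,\qquad v=-\infty\quad\text{on }Z .
\]
By Lemma~\ref{lem:pointwise}\ref{it:bound}, on each compact $L\subset V$ we have
\begin{equation}\label{eq:sandwich}
 3\log|f'|\leq v\leq\log M+\log|f'| .
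\end{equation}
Together with Lemma~\ref{lem:pointwise}\ref{it:cont}, this shows that $v\colon V\to[-\infty,\infty)$ is continuous.

We check that $v$ is subharmonic. On the open set $G=\{z\in X'\setminus Z:u(z)>0\}$ it is smooth, and $\Delta v=\rho^2-\eta^2>0$ by \eqref{eq:laplace}. At every other point, $v$ equals its subharmonic minorant $3\log|f'|$, and therefore inherits the mean value inequality at that point.

Let $\mu$ be the Riesz measure of $v$. Using \eqref{eq:sandwich} with $L=\supp\chi$, we obtain
\begin{align*}
 \int_{K\cap X'}(\rho^2-\eta^2)_+\dA=\mu(K\cap G)
 &\leq\int\chi\,\mathrm d\mu=\int v\,\Delta\chi\dA\\
 &\leq\int\Bigl(\log M+3\bigl|\log|f'|\bigr|\Bigr)|\Delta\chi|\dA .
\end{align*}
The last integral is finite and does not depend on $X$.
\end{proof}

\section{Locally defined functions}\label{sec:local}

Let $f$ and $V$ be as in Section~\ref{sec:loss}. Put $V_0=V$ and $V_{n+1}=f^{-1}(V_n)$. These open sets decrease, so each of them is backward invariant, and their intersection is $T$. Write $\rho_n=\rho_{V_n}$, and extend $\rho_\Omega$ to $T$ by setting $\rho_\Omega=\infty$ on $T\setminus\Omega$.

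\begin{lem}\label{lem:limit}
For every $z\in T$, the increasing sequence $\rho_n(z)$ satisfies $\lim\rho_n(z)\geq\rho_\Omega(z)$.
\end{lem}

\begin{proof}
Let $p_n$ be a covering of $V_n$ centred at $z$, and let $p$ be a subsequential limit of these maps. Then $\lim\rho_n(z)=2/|p'(0)|$, which is infinite if $p$ is constant. Otherwise Lemma~\ref{lem:hurwitz} shows that the open set $p(\D)$ lies in every $V_n$, and hence in $\Omega$. Now apply \eqref{eq:pick} to $p\colon\D\to\Omega$.
\end{proof}

\begin{lem}[Area bound]\label{lem:area}
Let $K$ and $C$ be as in Theorem~\ref{thm:loss}. If $f$ maps a measurable set $W\subset K$ injectively into itself, then
\[
 \int_{W\setminus f(W)}\rho_\Omega^2\dA\leq C .
\]
\end{lem}

\begin{proof}
The closure of $W$ is a forward invariant compact subset of $V$, so it lies in every $V_n$. Hence $\int_W\rho_n^2\dA$ is finite. By a change of variables and Theorem~\ref{thm:loss} with $X=V_n$,
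\[
 \int_{W\setminus f(W)}\rho_n^2\dA=\int_W\bigl(\rho_n^2-|f'|^2(\rho_n\circ f)^2\bigr)\dA\leq C .
\]
Let $n\to\infty$, using monotone convergence and Lemma~\ref{lem:limit}.
\end{proof}

Theorem~\ref{thm:local} reduces to the present setting. After a M\"obius conjugation, $V$ is a bounded subset of $\C$. To remove any poles, replace $V$ by $V\cap f^{-1}(V)$. This does not change $T$ or $\Omega$. Moreover, a forward invariant subset of a compact set $K\subset V$ lies in $K\cap f^{-1}(K)$, which is a compact subset of the new $V$.

\begin{proof}[Proof of Theorem~\ref{thm:local}\ref{it:set}]
Suppose that $W=\bigcup_{n\geq0}f^n(A)$ lies in a compact subset of $V$. This set is measurable, since $f$ is locally Lipschitz. We have $A\subset W\setminus f(W)$ and $\rho_\Omega=\infty$ on $A$. So $A$ has zero area by Lemma~\ref{lem:area}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}\ref{it:domain}]
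Suppose instead that the points $z_n=f^n(z)$ lie in a compact set $S\subset V$. Fix a compact neighbourhood $K\subset V$ of $S$, and let $C$ be the constant from Theorem~\ref{thm:loss}. Let $p_n\colon\D\to U_n$ be Riemann maps with $p_n(0)=z_n$. Given $0<r<1$, put $B_n=p_n(\D_r)$. These are hyperbolic discs of a common radius about $z_n$, so $f(B_n)\subset B_{n+1}$ by Pick's theorem. The $U_n$ are pairwise disjoint, so every limit function of $(p_n)$ is constant by Lemma~\ref{lem:hurwitz}. Therefore $\diam B_n\to0$.

We claim that $f$ is injective on $B_n$ for large $n$. Each $a\in S$ has an open neighbourhood $Q_a$ on which $f=f(a)+\varphi^d$, with $\varphi$ univalent and $d\geq1$. Cover $S$ by finitely many $Q_a$. Since the $B_n$ shrink and the $U_n$ are disjoint, there is $N$ such that for all $n\geq N$:
\begin{itemize}
\item $B_n$ lies in $K$ and in one of these sets $Q_a$;
\item $U_{n+1}$ contains none of the finitely many values $f(a)$.
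\end{itemize}
For such $n$ and $a$, the function $w\mapsto w-f(a)$ has a holomorphic $d$-th root $\psi$ on the simply connected domain $U_{n+1}$. On the connected set $B_n$, the quotient $\varphi/(\psi\circ f)$ takes values in the $d$-th roots of unity, so it is constant. As $\varphi$ is injective on $B_n$, so is $f$.

Thus $f$ maps $W=\bigcup_{n\geq N}B_n\subset K$ injectively into $W\setminus B_N$. By Lemma~\ref{lem:area},
\[
 C\geq\int_{B_N}\rho_\Omega^2\dA=\int_{\D_r}\frac{4\dA}{(1-|t|^2)^2}=\frac{4\pi r^2}{1-r^2}.
\]
Since $C$ does not depend on $r$, this is false for $r$ close to $1$.
\end{proof}

\section{Transcendental entire functions}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Fix $z\in U$, and suppose that its orbit is bounded. Let $V$ be a disc about $0$ that contains the closure of this orbit. By equicontinuity, the orbits of all points near $z$ also stay in $V$, so $z\in\Omega$.

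If $\gamma\subset\Omega$ is a Jordan curve, then every iterate maps the inside of $\gamma$ into $V$, by the maximum principle. Hence the components of $\Omega$ are simply connected. Also $\Omega\subset F(f)$ by Montel's theorem, so the points $f^n(z)$ lie in pairwise distinct components of $\Omega$. By Theorem~\ref{thm:local}\ref{it:domain}, they accumulate on $\partial V$. This contradicts the choice of $V$.

So $f^{n_k}(z)\to\infty$ for some strictly increasing sequence $(n_k)$. By normality, we may assume that $(f^{n_k})$ converges locally uniformly on $U$ in the spherical metric. The iterates omit $\infty$ and the limit takes this value at $z$. By Hurwitz's theorem, the limit is identically $\infty$.
\end{proof}

\begin{rmk}
In this proof the components of each $V_n$ are simply connected as well, again by the maximum principle. So every covering used for Theorem~\ref{thm:entire} is a Riemann map.
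\end{rmk}

\end{document}
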